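\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NP}{\mathrm{NP}}

\title{Computing the free genus of a knot is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K32, 68Q17}
\keywords{free genus, Seifert surfaces, open books, Dehn filling, NP-hardness}

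\begin{document}

\begin{abstract}
We prove that the free genus of a knot in the $3$-sphere is NP-hard to
compute from a diagram. More precisely, it is NP-hard to decide whether a
hyperbolic knot of known genus bounds a minimal genus Seifert surface whose
complement is a handlebody. As a consequence, for knots with $n$-crossing
diagrams the free genus is NP-hard to approximate within an additive error
of $n^{1-\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Seifert surface for a knot $K\subset S^3$ is \emph{free} if its complement
has free fundamental group, or equivalently if its exterior is a handlebody.
Every surface produced by Seifert's algorithm is free. The least genus of a
free Seifert surface is the \emph{free genus} $g_f(K)$, and it is at least
the genus $g(K)$. The free genus appears in Problem~1.20 of Kirby's
list~\cite{Kirby}, due to Giffen and Siebenmann. They ask which knots bound
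an incompressible free Seifert surface, and how $g_f$ is related to other
invariants.

Minimal genus surfaces that are not free were found by Alford in
1970~\cite{Alford}. Moriah~\cite{Moriah} and Livingston~\cite{Livingston}
showed that doubled knots, which have genus one, can have arbitrarily large
free genus. The free genus can also be far below the least genus obtained
from Seifert's algorithm~\cite{KK,Brittenham}. Ozawa proved that it is
additive under connected sum~\cite{OzawaAdd}.

The complexity of the ordinary genus is fairly well understood. The problem
of deciding whether $g(K)\le k$ is in NP by work of Agol, Hass and
Thurston~\cite{AHT}, and for knots in $S^3$ it is in co-NP by work of
Lackenby~\cite{LackenbyNorm}. Thus it is not expected to be NP-hard.
Recently Baroni showed that fibredness is in NP as well~\cite{Baroni}. On the
other hand, NP-hardness is known for the genus of knots in arbitrary
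$3$-manifolds~\cite{AHT}, for Heegaard genus~\cite{BDS}, and for several
invariants of links with many components~\cite{LackenbyHard,KT,dMRST,dMSS}.
To our knowledge, no hardness result was known for the free genus.

In this paper we show that requiring the surface to be free makes the genus
problem hard, already for knots in $S^3$.

\begin{theorem}\label{thm:main}
It is NP-hard to decide, given a diagram of a knot $K\subset S^3$ and an
integer $k$, whether $g_f(K)\le k$. The problem remains NP-hard when $K$ is
hyperbolic and $k=g(K)$.
\end{theorem}

So unless $\mathrm{P}=\NP$, the knots that bound a free Seifert surface of
minimal genus have no characterisation that can be tested in polynomial time.
Unless $\NP=\text{co-}\NP$, lower bounds on $g_f$ cannot always be certified
in polynomial time, although lower bounds on $g$ can. The free genus is also
hard to approximate.

\begin{corollary}\label{cor:approx}
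Let $\varepsilon>0$. Unless $\mathrm{P}=\NP$, no polynomial time algorithm
computes the free genus of a knot, given by a diagram with $n$ crossings,
within an additive error of $n^{1-\varepsilon}$.
\end{corollary}

Our knot exteriors are obtained from a product $F\times S^1$ by surgery with
large coefficients along level curves. An Euler characteristic estimate shows
that every minimal genus Seifert surface avoids the surgery curves. The
surface can then pass above or below each curve, and these choices serve as
truth values. A clause is represented by a planar subsurface of $F$, which
obstructs freeness when all its boundary curves lie on the same side.

Several ingredients have a history. Cusp length estimates are used to keep
surfaces away from filling solid tori in~\cite{FP}. Comparing Seifert
surfaces in the infinite cyclic cover is a technique of
Kakimizu~\cite{Kakimizu}. The link between non-free Seifert surfaces and
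closed incompressible surfaces is studied in~\cite{OzawaSync}. Bachman,
Derby-Talbot and Sedgwick~\cite{BDS} encode truth values by the sides of a
Heegaard surface on which certain tori lie.

Our argument applies only to surfaces of minimal genus, so it leaves the
following question open.

\begin{question}
Is it NP-hard to decide whether a knot bounds an incompressible free Seifert
surface, of any genus?
\end{question}

\subsection{Organisation}
In Section~\ref{sec:books} we define highly twisted open books. In
Section~\ref{sec:minimal} we show that their minimal genus Seifert surfaces
avoid the surgery curves. Section~\ref{sec:free} gives one criterion for a
surface not to be free and one for it to be free. In
Section~\ref{sec:formula} we build a knot from a Boolean formula.
Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} are proved in
Section~\ref{sec:proof}.

\section{Highly twisted open books}\label{sec:books}

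Let $F$ be a compact oriented surface of genus $g\ge2$ with one boundary
component, and let $S^1=\RR/\ZZ$. We write $i(\cdot,\cdot)$ for geometric
intersection number on $F$. A family of curves \emph{fills} $F$ if every
essential non-peripheral simple closed curve has positive intersection number
with one of them.

\begin{definition}\label{def:book}
A \emph{twisted open book} consists of $F$, an ordered list $c_1,\dots,c_m$
of simple closed curves in the interior of $F$, and integers
$n_1,\dots,n_m$, called \emph{coefficients}. It is \emph{$N$-highly twisted}
if $|n_i|\ge N$ for all $i$.

Choose \emph{levels} $0<t_1<\dots<t_m<1$, and let $Y$ be the exterior of the
link
\[
L=\bigcup_i c_i\times\{t_i\}\subset F\times S^1 .
\]
On the $i$-th boundary torus let $\mu_i$ be the meridian, and let $\lambda_i$
be the longitude lying in $F\times\{t_i\}$. Let $E$ be obtained by filling
$Y$ along the slopes $s_i=n_i\mu_i+\lambda_i$. Filling $E$ along
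$\{\mathrm{pt}\}\times S^1\subset\bdy F\times S^1$ gives the \emph{total
space} of the book. The core $K$ of this last solid torus is the
\emph{binding}.
\end{definition}

We say that $c_i$ is \emph{below} $c_j$, and $c_j$ is \emph{above} $c_i$, if
$i<j$. A \emph{page} is a surface $F\times\{t\}$ contained in $Y$. The
manifold $E$ is the exterior of $K$, and each page is a Seifert surface.

\begin{remark}\label{rem:reorder}
If we reorder the list without changing the order of any two curves that
intersect, then $L$ changes by an isotopy: interpolate linearly between the
old and the new levels. Similarly, consecutive curves that are pairwise
disjoint may be placed at a common level.
\end{remark}

We work under the following assumption until the end of
Section~\ref{sec:free}.

\begin{assumption}\label{ass:book}
\leavevmode
\begin{enumerate}
\item The curves $c_i$ are non-separating and pairwise non-isotopic. They
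fill $F$ and span $H_1(F;\ZZ)$. In particular $m\ge 2g$.
\item The book is $42m^2$-highly twisted.
\item The total space is $S^3$.
\end{enumerate}
\end{assumption}

Results like the next lemma hold much more generally; see~\cite{CRM}. We
include a short proof.

\begin{lemma}\label{lem:hyperbolic}
The interior of $Y$ has a complete hyperbolic metric of finite volume.
\end{lemma}

\begin{proof}
The manifold $F\times S^1$ is irreducible and no component of $L$ is
null-homotopic, so $Y$ is irreducible. The surfaces
$(F\times\{t_i\})\cap Y$ are $\pi_1$-injective in $F\times S^1$, and they cut
$Y$ into handlebodies. Hence an incompressible torus $T\subset Y$ can be
isotoped to meet them in a non-empty family of essential curves. In
particular, $T$ does not lie in a ball in $F\times S^1$. We show that $T$ is
boundary parallel.

\textbf{Case 1.} Suppose $T$ is incompressible in $F\times S^1$. Then it is
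isotopic there to a torus $\gamma\times S^1$. Each $c_i$ can be homotoped off
this torus, so $i(\gamma,c_i)=0$ for all $i$, and $\gamma$ is peripheral. The
product region between $T$ and $\bdy F\times S^1$ contains no component of
$L$, because the $c_i$ are non-separating. So $T$ is boundary parallel
in~$Y$.

\textbf{Case 2.} Otherwise $T$ bounds a solid torus $W\subset F\times S^1$.
It contains a component $c$ of $L$, and only one, since two components in $W$
would give isotopic curves on $F$. Thus $W$ lifts to a handlebody
$F\times[-R,R]$. The non-separating level curve $c$ meets a vertical disk
once, so it is a core of this handlebody, and its exterior is a compression
body. The torus $T$ is incompressible in the compression body. Indeed, it is
incompressible in $W\ssm c$, and a compressing disk outside $W$ would be
bounded by a meridian of $W$, giving a non-separating sphere. A closed
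incompressible surface in a compression body is parallel to the negative
boundary. Hence $T$ is parallel to the boundary torus around $c$.

So $Y$ is atoroidal. It has at least five boundary tori, and therefore is not
Seifert fibred. The lemma follows from Thurston's hyperbolisation
theorem~\cite{ThurstonBAMS}.
\end{proof}

\section{Minimal genus surfaces and the surgery curves}\label{sec:minimal}

In this section we show that minimal genus Seifert surfaces avoid the filling
solid tori, and we record how they can be positioned among them.

We use two standard facts. First, the cusps of $Y$ have disjoint embedded
open horoball neighbourhoods whose boundary tori each have area at least
$\sqrt3/2$~\cite{Meyerhoff}. We measure the length $\ell$ of slopes on these
tori. Second, if $R\subset Y$ is an essential surface with $\chi(R)<0$, then
\begin{equation}\label{eq:six}
\sum_{\gamma\subset\bdy R}\ell(\gamma)\le 6\,|\chi(R)|.
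\end{equation}
This is due to Agol~\cite[Theorem~5.1]{Agol} and
Lackenby~\cite[Section~3]{LackenbyWord}; the proof is the same for one cusp
and for several. We also recall that a connected two-sided incompressible
surface in $Y$ is boundary incompressible unless it is a boundary parallel
annulus.

\begin{theorem}\label{thm:avoid}
The knot $K$ is hyperbolic and has genus $g$. Every minimal genus Seifert
surface for $K$ is isotopic in $E$ to a surface $\Sigma\subset Y$, and such a
surface $\Sigma$ is isotopic in $F\times S^1$ to $F\times\{0\}$.
\end{theorem}

\begin{proof}
The surface $(F\times\{t_i\})\cap Y$ is connected and essential, has Euler
characteristic $1-2g$, and has two boundary curves of slope $\lambda_i$. By
\eqref{eq:six}, $\ell(\lambda_i)<3m$. The slopes $s_i$ and $\lambda_i$ meet
$|n_i|$ times, so $\ell(s_i)\ell(\lambda_i)\ge|n_i|\sqrt3/2$. Therefore
\begin{equation}\label{eq:long}
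\ell(s_i)>\frac{42m^2\sqrt3}{6m}>12m .
\end{equation}
All the filling slopes are longer than $6$, so $K$ is hyperbolic by the
$6$-theorem~\cite{Agol,LackenbyWord}.

Let $\Sigma$ be a minimal genus Seifert surface. Its genus is at most $g$.
Isotope it to meet the filling solid tori in as few meridian disks as
possible. Since $\Sigma$ is incompressible and $E$ is irreducible, the
connected surface $R=\Sigma\cap Y$ is incompressible in $Y$. As $K$ is
non-trivial, $\chi(R)<0$, and so $R$ is essential. Let $p$ be the largest
number of meridian disks in a single solid torus, say the $i$-th. If $p\ge1$,
then \eqref{eq:six} gives
\[
p\,\ell(s_i)\le 6(2g-1+mp)<12mp,
\]
contradicting \eqref{eq:long}. Hence $\Sigma\subset Y$.

The class in $H^1(F\times S^1)$ dual to $\Sigma$ vanishes on the curves
$c_i$, which span $H_1(F)$. It takes the value $\pm1$ on the meridian
$\{\mathrm{pt}\}\times S^1$ of $K$. So $\Sigma$ is a connected surface of
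genus at most $g$ in the class of the fibre. A fibre minimises the Thurston
norm, and is the unique connected minimiser in its class up to
isotopy~\cite{ThurstonNorm}. Thus $\Sigma$ is isotopic to the fibre and has
genus $g$.
\end{proof}

Fix such a surface $\Sigma\subset Y$. Its lifts $\Sigma_k$, $k\in\ZZ$, cut
$F\times\RR$ into products. Number them so that translation by $1$ takes
$\Sigma_k$ to $\Sigma_{k+1}$, and let $G_k\cong\Sigma\times[0,1]$ be the
region between these two surfaces. For $c=c_i$ write
$c^{(j)}=c\times\{t_i+j\}$. Let $\widetilde L$ be the union of all these
curves, and let $\widetilde Y\subset F\times\RR$ be the preimage of $Y$.

\begin{definition}
The \emph{height} of a curve $c$ of the book, with respect to $\Sigma$, is
the integer $h(c)$ such that $c^{(0)}\subset G_{h(c)}$. Thus
$c^{(j)}\subset G_{h(c)+j}$.
\end{definition}

\begin{lemma}\label{lem:crossing}
Let $c,c'$ be simple closed curves on $F$ with $i(c,c')>0$, and let
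$t\in\RR$. Consider a free homotopy in $F\times\RR$ of loops in the class of
$c$. If it starts on one side of $F\times\{t\}$ and ends on the other, then
it meets $c'\times\{t\}$.
\end{lemma}

\begin{proof}
Suppose not. Perturb the homotopy, a map of an annulus, to be transverse to
$F\times\{t\}$. The preimage of this surface separates the two ends of the
annulus, so it contains a core circle. The image of that circle is a loop in
$F\ssm c'$ homotopic to $c$. This contradicts $i(c,c')>0$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $c,c'$ be curves of the book with $c$ below $c'$ and $i(c,c')>0$. Then
\[
h(c)\le h(c')\le h(c)+1 .
\]
\end{lemma}

\begin{proof}
Suppose $h(c)>h(c')$. The union of the $G_k$ with $k\ge h(c)$ is a product
$\Sigma\times[0,\infty)$ that contains $c^{(0)}$ and misses $c'^{(0)}$.
Inside it we can homotope $c^{(0)}$ to lie above the level of $c'^{(0)}$.
This contradicts Lemma~\ref{lem:crossing}. The same argument, applied to
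$c'^{(0)}$ and $c^{(1)}$, gives the second inequality.
\end{proof}

\section{Free and non-free Seifert surfaces}\label{sec:free}

In this section we give the two criteria used in the reduction. The first
shows that certain heights prevent a surface from being free.

\begin{proposition}\label{prop:nonfree}
Let $S\subset F$ be a connected planar subsurface whose boundary components
$y_0,\dots,y_r$, $r\ge2$, are consecutive curves of the book. Suppose that:
\begin{enumerate}
\item no other curve of the book is homotopic into $S$;
\item some curve $o$ of the book has $i(o,y_j)>0$ for all $j$.
\end{enumerate}
Let $\Sigma\subset Y$ be a minimal genus Seifert surface. If
$h(y_0)=\dots=h(y_r)$, then $\Sigma$ is not free.
\end{proposition}

\begin{proof}
Move the curves $y_j$ to a common level $t$, as in Remark~\ref{rem:reorder},
carrying $\Sigma$ along. Renumber the regions $G_k$ so that the common height
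is $0$. Let $S'=(S\times\{t\})\cap\widetilde Y$. Its boundary lies in the
interior of $G_0$.

\medskip
\textbf{Step 1.} \emph{The surface $S'$ is isotopic in $\widetilde Y$,
relative to its boundary, into $G_0$.}

Isotope $S'$ in this way to meet $\bigcup_k\Sigma_k$ transversely in as few
circles as possible. All these surfaces are $\pi_1$-injective in
$F\times\RR$, and $\widetilde Y$ is irreducible. So every circle of
intersection is essential in both surfaces containing it.

Suppose the intersection is not empty. Among the regions met by $S'$, choose
$G_k$ with $|k|$ maximal; then $k\neq0$. Each component of $S'\cap G_k$ is
incompressible in the product $G_k$, and its boundary lies in the horizontal
boundary component nearer to $G_0$. By
Waldhausen~\cite[Proposition~3.1]{Waldhausen}, such a surface is parallel
into that boundary component. Passing to an innermost one, we find a
component $P$ and a region of parallelism $W\subset G_k$ whose interior
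misses $S'$. The region $W$ contains a component of $\widetilde L$, for
otherwise we could push $P$ across $W$ and remove circles of intersection.

Every component of $\widetilde L$ in $W$ is homotopic within $W$ into $P$.
Undoing the isotopy of $S'$ then moves it, within $\widetilde Y$, into
$S\times\{t\}$. By~(1), every such component is a lift of some $y_j$. In
particular $W$ contains no lift of $o$. Since $W\subset G_k$, a component in
$W$ has the form $y_j^{(k)}$. We have thus homotoped $y_j^{(k)}$ from level
$t+k$ to level $t$ without meeting any lift of $o$. But a lift of $o$ lies
strictly between these two levels. This contradicts (2) and
Lemma~\ref{lem:crossing}.

\medskip
\textbf{Step 2.} \emph{The fundamental group of the complement of $\Sigma$
contains}
\[
\Gamma=\langle z_0,\dots,z_r\mid z_0^{q_0}z_1^{q_1}\cdots z_r^{q_r}\rangle ,
\]
\emph{where $q_j\geq2$ is the absolute value of the coefficient of $y_j$.}

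Let $\widetilde E$ be the infinite cyclic cover of $E$, obtained by filling
$\widetilde Y$. Let $Z\subset\widetilde E$ be a regular neighbourhood of the
union of $S'$ and the $r+1$ filling solid tori that it meets. The $j$-th
boundary curve of $S'$ winds $q_j$ times around its solid torus, so
$\pi_1(Z)\cong\Gamma$.

With $S'$ in its original position, consider the submanifold between the
lifted pages $F\times\{t\pm\eta\}$, for small $\eta$. It is
$\pi_1$-injective in $\widetilde E$, because pages have minimal genus by
Theorem~\ref{thm:avoid}. It is the union of a copy of $Z$ and a product,
glued along vertical annuli parallel to the $y_j$. The cores of these annuli
are essential curves in a page, so the annuli are $\pi_1$-injective. Hence
$\pi_1(Z)$ injects into $\pi_1(\widetilde E)$. By Step~1, $Z$ is isotopic
into the part of $\widetilde E$ between $\Sigma_0$ and $\Sigma_1$, which is a
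copy of $E$ cut along $\Sigma$. This proves the claim.

\medskip
\textbf{Step 3.} \emph{The group $\Gamma$ is not free.}

If it were free, its abelianisation would force its rank to be $r$. For any
action of a free group of rank $r$ on $\mathbb C$ by scalars, the space of
$1$-cocycles has dimension $r$. Let $z_j$ act by a primitive $q_j$-th root of
unity $\zeta_j$. Since $1+\zeta_j+\dots+\zeta_j^{q_j-1}=0$, every choice of
values on $z_0,\dots,z_r$ defines a cocycle on $\Gamma$. So this space has
dimension $r+1$, and $\Gamma$ is not free.

Subgroups of free groups are free, so $\Sigma$ is not free.
\end{proof}

The second criterion simplifies the complement of a page one curve at a time.
For an ordered list $\mathcal C$ of curves on $F$ with integer coefficients,
let $V(\mathcal C)$ be the result of the corresponding surgeries on level
curves in $F\times[0,1]$. A \emph{private arc} for $c\in\mathcal C$ is a
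properly embedded arc in $F$ that crosses $c$ once and meets no other curve
of $\mathcal C$.

\begin{lemma}\label{lem:peel}
Let $c\in\mathcal C$ be disjoint from all curves above it. Suppose that one
of the following holds.
\begin{enumerate}
\item[(a)] The curve $c$ has a private arc.
\item[(b)] There is a curve $e\in\mathcal C$ below $c$ that has a private
arc, crosses $c$ exactly once, and is disjoint from all other curves above
$e$.
\end{enumerate}
Then $V(\mathcal C)$ is homeomorphic to $V(\mathcal C\ssm\{c\})$. The same is
true with ``above'' and ``below'' interchanged.
\end{lemma}

\begin{proof}
In $V'=V(\mathcal C\ssm\{c\})$ the level curve $c$ is parallel to the
boundary curve $c\times\{1\}$. It suffices to find a properly embedded disk
in $V'$ whose boundary crosses $c\times\{1\}$ exactly once. For then $c$ is
isotopic to the core of a solid torus cut off from $V'$ by a disk, and
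surgery on $c$ replaces this solid torus by another one.

In case (a), take $\alpha\times[0,1]$, where $\alpha$ is the private arc.

In case (b), let $\alpha$ be a private arc for $e$, and let $t_e$ be the
level of $e$. A regular neighbourhood $W$ of
$(e\times[t_e,1])\cup(\alpha\times[0,1])$ in $F\times[0,1]$ is a solid torus
with core $e\times\{t_e\}$. It meets no other surgery curve of
$\mathcal C\ssm\{c\}$. It meets the boundary of $F\times[0,1]$ in a
once-punctured torus, which is a neighbourhood of the longitude
$\lambda=e\times\{1\}$ and the meridian $\mu=\bdy(\alpha\times[0,1])$. Let
$n$ be the coefficient of $e$. After surgery, $W$ is a solid torus whose
meridian is $n\mu+\lambda$. This curve is obtained from $\lambda$ by Dehn
twists along $\mu$, supported in the punctured torus. Now $c\times\{1\}$
crosses $\lambda$ once and misses $\mu$. So it crosses the boundary of the
new meridian disk once.
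\end{proof}

\section{The knot of a formula}\label{sec:formula}

In this section we associate a highly twisted open book with a Boolean
formula.

\begin{definition}
A formula in conjunctive normal form is \emph{planar monotone} if:
\begin{enumerate}
\item each clause involves two or three distinct variables;
\item each clause is \emph{positive}, with no variable negated, or
\emph{negative}, with all variables negated;
\item the graph joining each clause to its variables is planar.
\end{enumerate}
\end{definition}

Satisfiability of planar monotone formulas is NP-complete, by de Berg and
Khosravi~\cite{dBK}. (Clauses with a single variable can be eliminated by
substitution, which preserves (2) and (3).) Fix such a formula $\Phi$, with at
least one clause and with no unused variable. We write $x\in C$ if the
variable $x$ occurs in the clause $C$.

\subsection{The main curves}
Draw the incidence graph of $\Phi$ in the plane. Replace the vertex of each
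clause $C$ by a disk $B_C$, and choose disjoint disks $A_{C,x}$ in its
interior, one for each $x\in C$. Set
\[
b_C=\bdy B_C,\qquad a_{C,x}=\bdy A_{C,x},\qquad
S_C=B_C\ssm\bigcup_{x\in C}\operatorname{int}A_{C,x}.
\]
We call the components of $\bdy S_C$ the \emph{curves of the clause} $C$.

Extend the edge from $x$ to $B_C$ once across $S_C$, so that it ends inside
$A_{C,x}$, keeping the edges disjoint. Let $D_x$ be a thin disk neighbourhood
of the union of the edges at $x$, and let $v_x=\bdy D_x$. The disks $D_x$ are
pairwise disjoint. Each has a finger reaching into $A_{C,x}$ for every clause
$C$ containing $x$.

Next choose a point outside all these disks, and join it to the interior of
each $A_{C,x}$ by an arc that crosses $S_C$ once and meets no other clause
disk. Take these arcs to be disjoint except at their common point, and to
cross the disks $D_x$ only outside the clause disks. Let $D_o$ be a thin disk
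neighbourhood of their union, and let $o=\bdy D_o$.

The curves $a_{C,x}$, $b_C$, $v_x$ and $o$ are the \emph{main curves}. The set
\[
X=o\cup\bigcup_x v_x\cup\bigcup_C S_C
\]
is connected. Let $F_0$ be a regular neighbourhood of $X$ in the plane. We
call the components of $S^2\ssm X$ \emph{holes}.

For $x\in C$, let $\delta_{C,x}$ be a properly embedded arc in $F_0$ that
crosses $S_C$ from $b_C$ to $a_{C,x}$, running alongside the finger of $D_x$
and missing $D_x$ and $D_o$. Also choose a short transverse arc across each
edge of the graph $X\ssm\bigcup_C S_C$. Together, these arcs are the edges of
a connected graph whose vertices are the holes. Choose a spanning tree of
this graph, and let $\Delta_0$ be its set of arcs. Then $\Delta_0$ cuts $F_0$
into a disk $D$.

Every $\delta_{C,x}$ belongs to $\Delta_0$, since it is the only edge leaving
the holes inside $A_{C,x}$. It crosses $a_{C,x}$ and $b_C$ once each, and no
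other main curve. Any other arc of $\Delta_0$ crosses exactly one main curve,
which is $o$ or some $v_x$, and crosses it once.

For $c$ equal to $b_C$, $v_x$ or $o$, let $k(c)$ be the number of arcs of
$\Delta_0$ that $c$ crosses. Then
\begin{equation}\label{eq:two}
k(c)\ge2 .
\end{equation}
This is clear for $b_C$. The set $D_x\ssm\bigcup_C S_C$ has at least two
components, namely the central part and the tips of the fingers. The spanning
tree has to leave each of them across $v_x$. The same argument applies
to~$o$.

\subsection{The auxiliary curves}
We view $F_0$ as the disk $D$ with bands attached, whose cocores are the arcs
of $\Delta_0$. The \emph{core} of a band is a simple closed curve that
crosses its cocore once and misses all other cocores. It is unique up to
isotopy. The core of the band of $\delta_{C,x}$ is $a_{C,x}$. For every other
$\delta\in\Delta_0$, let $d_\delta$ denote the core. Since $F_0$ is planar,
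the curves $d_\delta$ can be chosen pairwise disjoint.

We now attach more bands to $D$, always preserving orientability. Say that
two bands \emph{interlace} if their feet alternate on $\bdy D$.
\begin{enumerate}
\item For each $\delta\in\Delta_0$ take two parallel copies
$\delta^+,\delta^-\subset D$ of $\delta$. Join the two ends of each copy by a
new band. This closes $\delta^\pm$ up to a core $e^\pm_\delta$.
\item If the interlacement graph of the bands is disconnected, there are two
consecutive feet on $\bdy D$ belonging to different components of it. Attach
a band whose feet enclose just these two. Repeat until the graph is
connected.
\item For each band constructed so far, including those of $F_0$, attach a
new band whose feet lie immediately on either side of one of its feet.
\end{enumerate}
Let $F$ be the resulting surface. The cores of the bands in (2) and (3) are
the \emph{padding curves}. In the basis of cores, the mod $2$ intersection
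form of $F$ has the shape
$\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$. It is
non-singular, so $\bdy F$ is connected.

\begin{definition}\label{def:KPhi}
The \emph{book of $\Phi$} has surface $F$ and the following curves, listed
from bottom to top:
\begin{enumerate}
\item the curves $d_\delta$;
\item the padding curves;
\item the curves $e^+_\delta$;
\item the curve $o$;
\item the curves of the positive clauses;
\item the curves $v_x$;
\item the curves of the negative clauses;
\item the curves $e^-_\delta$.
\end{enumerate}
The curves of each clause are listed consecutively. Let $m$ be the total
number of curves, and let $N=42m^2$. Every core has coefficient $N$. Each
remaining curve $c$, which is $b_C$, $v_x$ or $o$, has coefficient
$1-k(c)N$. We denote the binding by $K_\Phi$.
\end{definition}

By \eqref{eq:two}, this book is $N$-highly twisted.

\begin{lemma}\label{lem:curves}
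The book of $\Phi$ has the following properties.
\begin{enumerate}
\item It satisfies Assumption~\ref{ass:book}(1).
\item The only curves of the book that are homotopic into $S_C$ are the
curves of $C$.
\item If $x\in C$, then each of $a_{C,x}$ and $b_C$ has positive intersection
number with each of $v_x$ and $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each curve crosses each cocore at most once. The cores cross one cocore
each. The other curves cross pairwise disjoint sets of at least two cocores.
So the curves represent distinct non-zero classes in $H_1(F;\ZZ/2)$, and are
non-separating and pairwise non-isotopic. The cores form a basis of
$H_1(F;\ZZ)$. Isotope them to be straight chords in $D$, viewed as a round
disk. Any two now cross at most once, so they are in minimal position. Their
union is connected, so it cuts $F$ into disks and a collar of $\bdy F$. Hence
they fill $F$.

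(2) The only cocores meeting $S_C$ are the arcs $\delta_{C,x}$. Every curve
of the book other than the curves of $C$ crosses some other cocore exactly
once.

(3) Let $y$ be $a_{C,x}$ or $b_C$, and let $z$ be $v_x$ or $o$. The tip of
the finger of $z$ in $A_{C,x}$ is a hole inside both curves. The central part
of the disk bounded by $z$ contains a hole inside $z$ and outside $y$. The
holes at the two ends of $\delta_{C,x}$ are outside $z$, and one is inside
$y$ while the other is not. So all four possibilities occur. This cannot
happen for disjoint curves in the plane, so $i(y,z)>0$ in $F_0$. As $F_0$ is
a $\pi_1$-injective subsurface, the same holds in $F$.
\end{proof}

\subsection{A diagram of the binding}
We use the standard moves of Kirby calculus; see~\cite[Chapter~5]{GS}.

\begin{proposition}\label{prop:sphere}
The total space of the book of $\Phi$ is $S^3$. A diagram of $K_\Phi$ can be
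computed from $\Phi$ in polynomial time.
\end{proposition}

\begin{proof}
Embed the handlebody $H=F\times[0,1]$ in $\RR^2\times[0,\infty)\subset S^3$,
extending the product embedding of $F_0\times[0,1]$. For each cocore
$\delta$, let $u_\delta$ be the unknot obtained by pushing
$\bdy(\delta\times[0,1])$ slightly out of $H$. Zero surgery on all the
$u_\delta$ gives the double of $H$. If the handles of $H$ are unknotted and
unlinked, this is the usual picture of the double. In general, sliding the
handles over the circles $u_\delta$ changes crossings between them and
reduces to that case.

The exterior of $K=\bdy F\times\{\frac12\}$ in the double is $F\times S^1$.
So adding the level curves of the book to this picture, with their
coefficients, gives a surgery description of the total space and its binding.
We place the curves of each clause at a common level. The main curves and the
curves $d_\delta$ lie in horizontal planes, so their level framings are their
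Seifert framings. We simplify the description in four steps.

\medskip
\textbf{Step 1.} Let $\delta$ be a cocore not in $\Delta_0$, and let $e$ be
the core of its band. Only $e$ and two strands of $K$ pass through
$u_\delta$, and $e$ passes through no other circle $u_{\delta'}$. Slide the
two strands of $K$ over $e$. Then $u_\delta$ is a zero-framed meridian of
$e$, and we erase both. No other surgery curve changes.

\medskip
\textbf{Step 2.} The curves $d_\delta$ are pairwise disjoint and lie below
all other level curves. Apart from the bottom of $u_\delta$, nothing lies
vertically beneath $d_\delta$. One at a time, we push them into the lower
half-space and shrink them, so that $d_\delta$ becomes a small meridian of
$u_\delta$ with coefficient $N$. A slam-dunk erases $d_\delta$ and changes
the coefficient of $u_\delta$ to $-1/N$. A Rolfsen twist then erases
$u_\delta$ and inserts $N$ full twists in the strands passing through it.

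These are two strands of $K$ and one strand of $o$ or of some $v_x$. We keep
the latter strand straight, so that the only effect on the surgery curve is
to add $N$ to its coefficient. At the end of this step, $o$ and all the $v_x$
have coefficient $1$.

\medskip
\textbf{Step 3.} Let $\delta=\delta_{C,x}$. The strands through $u_\delta$
are $a_{C,x}$, $b_C$ and two strands of $K$. Slide $b_C$ over $a_{C,x}$ along
$\delta$, slide the two strands of $K$ over $a_{C,x}$, and erase $a_{C,x}$
and $u_\delta$. Since the linking number of $b_C$ and $a_{C,x}$ is zero, this
adds $N$ to the coefficient of $b_C$. After doing so for all $x\in C$, the
curve $b_C$ has coefficient $1$. An isotopy near the erased curves turns it
into the boundary of the horizontal disk obtained by cutting $S_C$ along the
arcs $\delta_{C,x}$.

\medskip
\textbf{Step 4.} The remaining surgery curves lie in distinct horizontal
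planes and have coefficient $1$. Blow them down along the disjoint horizontal
disks that they bound. No surgery curve remains, so the total space is $S^3$.

\medskip
The plane drawing and the embedding of $H$ can be constructed in polynomial
time, as polygonal objects with polynomially many segments. In particular $m$
and $N$ are polynomially bounded. In each of the four steps, the moves add a
bounded number of parallel copies of surgery curves, and insert polynomially
many twists along pairwise disjoint disks. So each step takes polynomial
time. A generic projection of the final polygon is the required diagram.
\end{proof}

\section{Proof of the main result, application to approximation}
\label{sec:proof}

By Lemma~\ref{lem:curves} and Proposition~\ref{prop:sphere}, the book of
$\Phi$ satisfies Assumption~\ref{ass:book}. So $K_\Phi$ is a hyperbolic knot
in $S^3$, and its genus is the genus $g$ of $F$.

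\begin{proposition}\label{prop:no}
If $K_\Phi$ has a free Seifert surface of genus $g$, then $\Phi$ is
satisfiable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:avoid} we may assume that the surface lies in $Y$.
Normalise the heights so that $h(o)=0$, and declare a variable $x$ to be true
if and only if $h(v_x)\ge1$.

We apply Lemma~\ref{lem:order} to the pairs in Lemma~\ref{lem:curves}(3).
Since $o$ is below the curves of every clause, these all have height $0$ or
$1$. Suppose a positive clause $C$ is not satisfied. For each $x\in C$, the
curves $a_{C,x}$ and $b_C$ are below $v_x$, and $h(v_x)\le0$. So all curves
of $C$ have height $0$. Suppose a negative clause $C$ is not satisfied. For
each $x\in C$, the curves $a_{C,x}$ and $b_C$ are above $v_x$, and
$h(v_x)\ge1$. So all curves of $C$ have height $1$.

By Lemma~\ref{lem:curves}, in both cases Proposition~\ref{prop:nonfree}
applies with $S=S_C$, and the surface is not free. Hence every clause is
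satisfied.
\end{proof}

\begin{proposition}\label{prop:yes}
If $\Phi$ is satisfiable, then $K_\Phi$ has a free Seifert surface of
genus~$g$.
\end{proposition}

\begin{proof}
Fix a satisfying assignment. For each clause $C$ choose a variable $x(C)$
that satisfies it. Thus $x(C)$ is true if $C$ is positive, and false if $C$
is negative. Write $a_C=a_{C,x(C)}$. Let $\mathcal U$ consist of:
\begin{itemize}
\item the curve $a_C$, for each positive clause $C$;
\item the curve $v_x$, for each true variable $x$;
\item all curves of $C$ except $a_C$, for each negative clause $C$;
\item all the curves $e^-_\delta$.
\end{itemize}
Let $\mathcal I$ consist of the remaining curves of the book.

We claim that if $c\in\mathcal U$, and $c'$ is above $c$ and intersects it,
then $c'\in\mathcal U$. We may assume that $c'$ is not one of the
$e^-_\delta$, so that both are main curves. Curves of clauses are pairwise
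disjoint, and so are the curves $v_x$. This leaves two cases. If $c=a_C$ for
a positive clause, then $c'=v_{x(C)}$, and $x(C)$ is true. If $c=v_x$ with
$x$ true, then $c'$ is $b_C$ or $a_{C,x}$ for a negative clause $C$. Here
$x\ne x(C)$, so $c'\ne a_C$. This proves the claim.

By Remark~\ref{rem:reorder} we may therefore move all curves of $\mathcal I$
below all curves of $\mathcal U$, keeping the order within each set. Let
$\Sigma$ be a page between the two sets. Cutting $E$ along $\Sigma$ gives
$V(\mathcal C)$, where the list $\mathcal C$ consists of $\mathcal U$ at the
bottom, followed by $\mathcal I$. From bottom to top, $\mathcal C$ reads
\[
\text{main curves of }\mathcal U,\quad e^-_\delta,\quad d_\delta,\quad
\text{padding},\quad e^+_\delta,\quad \text{main curves of }\mathcal I .
\]
We remove all these curves using Lemma~\ref{lem:peel}. Note that the cocore
of its own band is a private arc for $e^\pm_\delta$. The main curves that
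meet $e^\pm_\delta$ are those that cross $\delta$, and each crosses it once.
Also the $e^+_\delta$ are pairwise disjoint, and so are the $e^-_\delta$.

\medskip
\textbf{Step 1.} Remove the main curves of $\mathcal I$ from the top down.
Within a positive clause $C$, whose curves are disjoint, start with $b_C$. At
each stage we apply Lemma~\ref{lem:peel}(b) with $e=e^+_\delta$, where
$\delta$ is chosen as follows.
\begin{itemize}
\item For $v_x$ or $o$, take any $\delta\in\Delta_0$ that it crosses. No
other main curve crosses $\delta$.
\item For $b_C$, take $\delta=\delta_{C,x(C)}$. The only other main curve
crossing $\delta$ is $a_C$. It belongs to $\mathcal U$, so it is below
$e^+_\delta$.
\item For $a_{C,x}$, take $\delta=\delta_{C,x}$. The only other main curve
crossing $\delta$ is $b_C$. It has already been removed if $C$ is positive,
and it belongs to $\mathcal U$ if $C$ is negative.
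\end{itemize}

\medskip
\textbf{Step 2.} Remove the main curves of $\mathcal U$ from the bottom up,
starting with $b_C$ within each negative clause. Use the upside-down version
of Lemma~\ref{lem:peel}(b), with $e=e^-_\delta$ and the same choices of
$\delta$. In each case, any other main curve crossing $\delta$ has already
been removed.

\medskip
\textbf{Step 3.} The remaining curves are cores of distinct bands, so their
cocores are private arcs. Remove them from the top down using
Lemma~\ref{lem:peel}(a).

\medskip
It follows that $V(\mathcal C)$ is homeomorphic to the handlebody
$F\times[0,1]$. Thus $\Sigma$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a planar monotone formula $\Phi$, we compute the genus $g$ of $F$ and a
diagram of $K_\Phi$ in polynomial time, by Proposition~\ref{prop:sphere}. By
Theorem~\ref{thm:avoid}, the knot is hyperbolic and $g(K_\Phi)=g$. By
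Propositions~\ref{prop:no} and~\ref{prop:yes}, $g_f(K_\Phi)\le g$ if and only
if $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
We may assume $\varepsilon<1$. Let $n_0$ be the number of crossings in the
diagram of $K_\Phi$, and let $r$ be the least integer greater than
$(2n_0)^{1/\varepsilon}$. The connected sum $J$ of $r$ copies of $K_\Phi$ has
a diagram with $n=rn_0$ crossings, which can be computed in polynomial time.
By additivity of the free genus~\cite{OzawaAdd},
$g_f(J)=r\,g_f(K_\Phi)$. This equals $rg$ if $\Phi$ is satisfiable, and is at
least $rg+r$ otherwise. Since $r>2n^{1-\varepsilon}$, an approximation within
$n^{1-\varepsilon}$ distinguishes the two cases.
\end{proof}

\end{document}
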